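\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\uF}{\breve{F}}
\newcommand{\al}{\alpha}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\begin{document}
\pagestyle{plain}

\title{Rowmotion on fences is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fence is a poset whose Hasse diagram is a path. Elizalde, Plante, Roby, and Sagan described the rowmotion orbits of several families of fences with few segments, and found that antichain cardinality is homometric on them. We show that general fences behave in the opposite way. We construct a single periodic sequence of fences of bounded height on which rowmotion simulates every reversible circuit, with exact control of the orbit sizes. It follows that deciding whether two antichains of a fence lie in the same orbit is $\PSPACE$-complete. The fences in our sequence have exponentially many orbit sizes, their rowmotion has doubly exponential order, and antichain cardinality takes exponentially many values on orbits of a single size. We close with some open problems.
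\end{abstract}


\section{Introduction}

The aim of this paper is to determine how complicated the rowmotion orbits of a fence can be. A {\em fence} is a poset whose Hasse diagram is a path. Its maximal chains $S_1,\ldots,S_s$, listed from left to right with $S_1$ ascending, are its {\em segments}. An element is {\em shared} if it lies on two segments and {\em unshared} otherwise. As in~\cite{EPRS}, for a composition $\al=(\al_1,\ldots,\al_s)$ we write $\uF(\al)$ for the fence with $\al_i-1$ unshared elements on $S_i$. It has $n=\al_1+\cdots+\al_s-1$ elements. We write $\cA(\al)$ for its set of antichains, and $\beta^N$ for the concatenation of $N$ copies of a composition $\beta$. Ideals of fences index the terms of cluster variables~\cite{MSW}, and their rank polynomials define the $q$-rational numbers~\cite{MGO} and are unimodal~\cite{OR}.

{\em Rowmotion} is the permutation $\rho$ of the antichains of a poset that sends $A$ to the set of minimal elements outside the lower order ideal generated by $A$; see~\cite{BS,CF,SW}. For an orbit $\cO$ of $\rho$, put
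$$
\chi(\cO)=\sum_{A\in\cO}\#A.
$$
The statistic $\chi$ is {\em homomesic}~\cite{PR} if its average $\chi(\cO)/\#\cO$ is the same for all orbits. It is {\em homometric}~\cite{EPRS} if $\chi(\cO)$ depends only on $\#\cO$.

Joseph and Roby~\cite{JR} determined the orbit sizes for zigzags, the fences whose segments all have two elements. These sizes are $O(n)$. Elizalde, Plante, Roby, and Sagan~\cite{EPRS} began the study of arbitrary fences. They encoded orbits as tilings, listed all orbits for the compositions $(a,b)$, $(a,b,a)$, $(a,a,a,a)$, and $(a,1,a,1,a)$, and showed that $\chi$ is homometric in each case. Their approach was carried over to circular fences in~\cite{OR} and to rooted trees in~\cite{DKLLSS}. Mertin and Poznanovi\'c~\cite{MP} computed the toggleability spaces of all fences, which yields further homomesies, and noted that the order of rowmotion on a general fence is unknown.

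We show that the orbits of fences are as complicated as those of any reversible circuit. A {\em program} on the bits $x_0,\ldots,x_{m-1}$ is a sequence of {\em gates} $\gamma_1,\ldots,\gamma_G$. Here $\gamma_j$ is an arbitrary permutation of the eight values of three consecutive bits $x_{i_j},x_{i_j+1},x_{i_j+2}$, and we require $|i_{j+1}-i_j|\le1$. Applying the gates in order {\em computes} a permutation of $\{0,1\}^m$. Any reversible circuit whose gates involve at most three bits becomes a program after inserting $O(m)$ swaps and identity gates per gate.

\begin{thm}
\label{main}
There are a composition $\beta$ with parts in $\{2,10,34,278\}$ and integers $T_N=O(N^2)$ with the following property. If $\pi$ is computed by a program with $m$ bits and $G$ gates, and $N\ge 2m+8G+2$, then there is an injection $\iota:\{0,1\}^m\to\cA(\beta^N)$ such that
$$
\rho^{T_N}\circ\iota=\iota\circ\pi .
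$$
It sends distinct cycles of $\pi$ into distinct orbits, and a cycle of length $k$ into an orbit of size exactly $kT_N$.
\end{thm}

Note that the fence does not depend on the program, which is written into the antichain together with the data. We draw two consequences. In the first, a fence is given by its Hasse diagram.

\begin{thm}
\label{pspace}
Given antichains $A,B$ of a fence, each of the following questions is $\PSPACE$-complete, even for the fences $\uF(\beta^N)$.
\begin{enumerate}
\item[(a)] Are $A$ and $B$ in the same orbit?
\item[(b)] Do their orbits have the same size?
\item[(c)] Does $\chi$ have the same average on their orbits?
\end{enumerate}
Moreover, computing $\rho^k(A)$ from $A$ and the binary expansion of $k$ is $\PSPACE$-hard.
\end{thm}

So, unless $\mathsf{P}=\PSPACE$, there is no formula for the size of an orbit, and no complete invariant of orbits, that can be evaluated in polynomial time. The second consequence is unconditional.

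\begin{thm}
\label{sizes}
There is a constant $c>0$ such that the following hold for $\uF(\beta^N)$ when $N$ is large, where $n=\#\uF(\beta^N)$.
\begin{enumerate}
\item[(a)] There is an orbit of size $kT_N$ for every integer $k$ with $1\le k\le 2^{cn}$.
\item[(b)] The order of $\rho$ is at least $2^{2^{cn}}$.
\item[(c)] There are at least $2^{cn}$ orbits with the same size and pairwise distinct values of $\chi$.
\end{enumerate}
\end{thm}

An $n$-element poset has at most $2^n$ antichains, so its rowmotion has order at most $(2^n)!=2^{2^{O(n)}}$. Thus, up to the value of $c$, no family of posets can exceed these bounds.

As far as we know, these are the first hardness results for rowmotion on fences. There are $\PSPACE$-hardness results for other reversible systems, such as the billiard ball model of~\cite{FT} and certain cellular automata; see~\cite{DHHL,Epp}. From that subject we borrow the uncomputation technique of Bennett~\cite{Ben} and of Jacopini, Mentrasti, and Sontacchi~\cite{JMS}, and the tree traversal of Lange, McKenzie, and Tapp~\cite{LMT}. A fence leaves no room for parallel or crossing wires. In our construction only one signal moves along the fence, and all of the information it carries lies in its arrival time.

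The paper is organized as follows. Section~\ref{bam} introduces our main tool, which turns certain orbits into the motion of a baton between mirrors that open periodically. In Section~\ref{ram} we use mirrors to permute arrival times and to store bits. Section~\ref{sp} assembles these devices and proves Theorem~\ref{main}. The other two theorems are deduced in Section~\ref{osc}, and Section~\ref{op} lists open problems.


\section{Batons and mirrors}
\label{bam}

Suppose that all $\al_i\ge2$. Fix $A\in\cA(\al)$ and write $A_t=\rho^t(A)$. We picture a particle moving on each segment. Particle $i$ {\em reaches the bottom} of $S_i$ at time $t$ if $A_t\cap S_i=\emptyset$. It {\em reaches the top} if $A_t$ contains the largest unshared element of $S_i$. Neighboring particles {\em collide} at time $t$ if both reach the common end of their segments at that time. A particle that reaches an end at time $t$ {\em leaves} it at time $t+1$ if it collides, and at time $t$ otherwise. The next lemma restates the tiling model of~\cite{EPRS}, whose red tiles record the collisions.

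\begin{lem}
\label{particles}
The following hold for all $i$ and $t$.
\begin{enumerate}
\item[(a)] The element of $S_i\cap S_{i+1}$ is in $A_{t+1}$ if and only if particles $i$ and $i+1$ collide at time $t$.
\item[(b)] If particle $i$ leaves the bottom at time $t$, then $A_{t+j}$ contains the $j$th smallest unshared element of $S_i$ for $1\le j\le\al_i-1$. So it reaches the top at time $t+\al_i-1$.
\item[(c)] If particle $i$ leaves the top at time $t$, then it reaches the bottom at time $t+1$.
\end{enumerate}
\end{lem}
\begin{proof}
The antichain $A_{t+1}$ consists of those elements outside the ideal generated by $A_t$ whose lower covers all lie in this ideal. So a shared minimal element is in $A_{t+1}$ exactly when $A_t$ misses both of its segments, and a shared maximal element is in $A_{t+1}$ exactly when $A_t$ contains both of its lower covers. This is (a).

The smallest unshared element of $S_i$ is in $A_{t+1}$ exactly when $A_t$ contains the shared minimum of $S_i$, or particle $i$ reaches the bottom at time $t$ without colliding. That is, the particle leaves the bottom at time $t$. Any other unshared element is in $A_{t+1}$ exactly when its lower cover is in $A_t$. This gives (b). If the particle leaves the top at time $t$, then none of these rules puts an element of $S_i$ in $A_{t+1}$, which is (c).
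\end{proof}

When all parts are even, some orbits have a much simpler description.

\begin{definition}
\label{array}
An {\em array} is an alternating sequence of {\em cavities} and {\em mirrors} that begins and ends with a cavity and contains at least one mirror. A cavity has a {\em width} $R$, which is an odd positive integer. A mirror has a {\em period} $p\ge2$ and a variable {\em phase} $u\in\bbZ/p\bbZ$. A {\em baton} carries an integer {\em clock} $\tau$ and moves along the array by the following rules, in which a mirror is {\em open} if $\tau\equiv u\pmod p$ and {\em closed} otherwise.
\begin{enumerate}
\item[(a)] Traversing a cavity rightwards changes nothing. Traversing it leftwards, which we call a {\em return}, adds $R$ to $\tau$.
\item[(b)] At a closed mirror or an end of the array, the baton reverses direction.
\item[(c)] At an open mirror, the baton crosses. A rightward crossing changes nothing. A leftward crossing adds $p+2$ to $\tau$ and adds $2$ to $u$.
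\end{enumerate}
The {\em composition of the array} is obtained by replacing each cavity with $(R+1)/2$ parts equal to $2$, and each mirror with one part equal to $2p$.
\end{definition}

We call the segments and particles that come from cavities {\em short}, and the others {\em long}. If $\bu$ is the vector of phases, then $\bu-\tau$ denotes the result of subtracting $\tau$ from each entry.

\begin{lem}
\label{baton}
For an array with composition $\al$ there is an injection $\bu\mapsto A(\bu)\in\cA(\al)$, computable in polynomial time, with the following properties. Start the baton with phases $\bu$ and clock $0$ as it meets the first mirror from the left.
\begin{enumerate}
\item[(a)] If it later meets the first mirror from the left with phases $\bu'$ and clock $\tau$, then
$$
\rho^{2\tau}A(\bu)=A(\bu'-\tau).
$$
\item[(b)] Each crossing of a mirror corresponds to one collision at each end of its segment, and long particles have no other collisions.
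\item[(c)] If $t>0$ and $\rho^tA(\bu)=A(\bu'')$, where the first entry of $\bu''$ is $0$, then the baton crosses the first mirror rightwards with clock $t/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Both travel times in Lemma~\ref{particles} are odd. So, between collisions, a particle visits its left end at times of one parity and its right end at times of the other. Call it {\em regular} if its left end is visited at even times. Two regular neighbors reach their common end at times of opposite parity, so they do not collide. A collision delays both participants by one unit, which switches the status of each. Hence if exactly one particle is irregular, this remains true forever. We say that this particle holds the baton. Every collision involves the holder and passes the baton to its neighbor.

A regular short particle visits its left end at all even times and its right end at all odd times. So the holder collides whenever it reaches an end shared with a short segment. Two consequences follow. First, the baton runs straight through a cavity with $\ell=(R+1)/2$ segments, in $2\ell-1=R$ units of time in either direction. Second, suppose that the baton reaches a long segment. If the long particle is not at that end, then the baton turns back at once. Otherwise the long particle takes the baton and hands it on at its other end. Counting the two collisions, this takes $x+2$ units rightwards and $2p-x+2$ units leftwards, where $x\in\{1,2p-1\}$ is the travel time of the long particle from left to right.

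Give each end of each cavity an offset $o$. The right end of the first cavity has offset $0$. From left to right, the offset increases by $R$ across a cavity and by $x+2$ across a mirror. If the baton is at a cavity end at time $t$, define its clock to be $\tau=(t-o)/2$. This is an integer, since $t$ and $o$ are both even at a right end and both odd at a left end. Rightward motion does not change $\tau$, while leftward motion adds $R$ in a cavity and $p+2$ in a mirror. Define the phase of a mirror to be the class modulo $p$ of the clock values at which its particle visits the end facing the baton. At the end of a crossing, the long particle and the baton leave this end together. So the new phase is the current clock value. We have recovered the rules of Definition~\ref{array}.

Now define $A(\bu)$ by the positions of the particles at time $0$. The last particle of the first cavity reaches its right end, and all other short particles reach their left ends. A long particle is placed so that motion without collisions takes it to its left end at the times congruent to $o+2u$ modulo $2p$, where $o$ is the offset there and $u$ is the entry of $\bu$ for this mirror. Each position is either an unshared element or the empty set, so together they form an antichain. This antichain determines $\bu$, and it has exactly one irregular particle.

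In the situation of (a), the time is $2\tau$ and the holder is reaching an end, so there was no collision at time $2\tau-1$. The positions are therefore those of $A(\bu'-\tau)$. Part (b) has already been shown. For (c), the motion starting from $A(\bu'')$ has a collision at time $0$ at the left end of the first long segment, and its next collision is at the right end of that segment. This pattern occurs only in a rightward crossing of the first mirror.
\end{proof}

As an example, take two cavities of width $1$ separated by a mirror of period $3$ and phase $0$. The fence is $\uF(2,6,2)$. The baton crosses with clock $0$, makes three returns, crosses back, and emerges with clock $8$ while the phase becomes $2$. After three more returns it meets the open mirror with clock $11$. Since $2-11\equiv0\pmod3$, we get an orbit of size $22$, in agreement with~\cite{EPRS}.

\begin{lem}
\label{chi}
Let $\cO$ be the orbit of $A(\bu)$. Suppose that, during one period of $\cO$, the $k$th mirror is crossed leftwards $\nu_k$ times. If this mirror has period $p_k$ and $\lambda=\sum_i(1-1/\al_i)$, then
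$$
\chi(\cO)=\lambda\cdot\#\cO-2\sum_k\Bigl(1-\frac1{p_k}\Bigr)\nu_k .
$$
\end{lem}
\begin{proof}
During one period, let particle $i$ make $b_i$ upward trips and collide $r_i$ times with particle $i+1$, where $r_0=r_s=0$. As in~\cite[Section 2]{EPRS}, Lemma~\ref{particles} gives $\#\cO=b_i\al_i+r_{i-1}+r_i$ and $\chi(\cO)=\sum_i((\al_i-1)b_i+r_i)$. Eliminating the $b_i$, we obtain
$$
\chi(\cO)=\lambda\cdot\#\cO-\sum_{i=1}^{s-1}\Bigl(1-\frac1{\al_i}-\frac1{\al_{i+1}}\Bigr)r_i .
$$
The coefficient of $r_i$ vanishes between two short segments. At either end of the $k$th mirror it equals $(1-1/p_k)/2$, and there $r_i=2\nu_k$.
\end{proof}


\section{Routers and memory}
\label{ram}

From now on we put
$$
q=139,\qquad K=85q,
$$
and all mirrors have period $5$, $17$, or $q$. The mirrors of period $q$ are called {\em doors}. The route of the baton is unchanged if we add a multiple of $K$ to the clock, or add the same integer to the clock and to all phases.

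A {\em layout} is a stretch of an array that begins just after a door, its {\em entrance}, and ends with another door, its {\em exit}. It specifies widths and periods but not phases. A {\em setting} assigns phase $0$ to the entrance and phases to the mirrors of the layout. It also specifies an integer $e$ congruent modulo $q$ to the phase of the exit. In either direction, we say that the baton crosses the entrance {\em in channel $z$} if the crossing begins with clock $2qz$, and crosses the exit in channel $z$ if the crossing begins with clock $e+2qz$. To concatenate two layouts with settings, we identify the exit of the first with the entrance of the second. We then add the integer $e$ of the first to the phases and to the integer $e$ of the second, so that channels agree at the common door.

Let $f,g$ be permutations of $\bbZ$. A setting {\em realizes} $(f,g)$ if, for all $z$,
\begin{itemize}
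\item a baton crossing the entrance rightwards in channel $z$ goes on to cross the exit in channel $f(z)$,
\item a baton crossing the exit leftwards in channel $g(z)$ goes on to cross the entrance in channel $z$,
\end{itemize}
and each of these trips crosses every mirror on the way exactly once. If the first of two settings realizes $(f_1,g_1)$ and the second realizes $(f_2,g_2)$, then their concatenation realizes $(f_2f_1,g_2g_1)$.

Define permutations $\theta$ and $\phi_p$ of $\bbZ$, for $p\in\{5,17\}$, by
$$
\theta(z)=z+1,\qquad \phi_p(kp+j)=kp+2j\quad(0\le j<p).
$$

\begin{lem}
\label{basic}
The following pairs can be realized.
\begin{enumerate}
\item[(a)] For $k\ge1$, a cavity of width $2qk-q-2$ followed by a door realizes $(1,\theta^{-k})$.
\item[(b)] If a layout can realize $(f,g)$, then it can realize $(\theta^kf,\theta^kg)$ for every $k\in\bbZ$.
\item[(c)] For $p\in\{5,17\}$ and either sign, some layout realizes $(\phi_p^{\pm1},\theta^a\phi_p^{\pm1}\theta^b)$ for some integers $a,b$.
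\end{enumerate}
\end{lem}
\begin{proof}
(a) Take $e=0$. A rightward baton finds the exit open at once. A leftward baton gains $q+2$ in the exit and $2qk-q-2$ in the cavity, so it finds the entrance open.

\medskip

(b) Replace $e$ by $e-2qk$.

\medskip

(c) By the Chinese Remainder Theorem there is an odd integer $R_1>2q$ with
$$
R_1\equiv-2q\pmod p,\qquad 2pR_1+p+4\equiv0\pmod q .
$$
Put $R_2=R_1-2q$, and let $(R,R')$ be $(R_1,R_2)$ or $(R_2,R_1)$. Both widths are units modulo $p$ and modulo $q$, and $R\equiv R'\pmod q$. The layout consists of a cavity of width $R$, a mirror of period $p$ and phase $0$, a cavity of width $R'$, and the exit. We take $e=(p-1)R'$.

A rightward baton in channel $z$ crosses the inner mirror after $j$ returns, where $0\le j<p$ and $2qz+jR\equiv0\pmod p$. The entrance stays closed meanwhile because $j<q$. After $i$ further returns the clock is congruent to $(i+j)R$ modulo $q$. So the exit first opens at $i=p-1-j$, whereas the inner mirror would reopen only at $i=p$. The clock is then $e+2qz+j(R-R')$. Thus the baton leaves in channel
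$$
f_{R,R'}(z)=z+j\,\frac{R-R'}{2q}.
$$
For $(R,R')=(R_1,R_2)$ we have $j\equiv z\pmod p$, so $f_{R,R'}=\phi_p$. For $(R,R')=(R_2,R_1)$ we have $2j\equiv z\pmod p$, so $f_{R,R'}=\phi_p^{-1}$.

A leftward baton in channel $z$ emerges from the exit with clock $e+2qz+q+2$. Choose $z_0$ with $2qz_0\equiv q+2\pmod p$. The baton crosses the inner mirror after $j+1$ returns, where $0\le j<p$ and $2q(z+z_0)+jR'\equiv0\pmod p$. The exit stays closed meanwhile. After $i\ge1$ further returns the baton meets the entrance with clock
$$
e+2qz+q+p+4+(j+1)R'+iR\equiv(i+j-p)R\pmod q .
$$
So the entrance first opens at $i=p-j\le p$, before the baton can meet the inner mirror open again. The clock is then $2qz+j(R'-R)+2qz_1$, where $2qz_1=p(R+R')+p+q+4$. This last number is even and divisible by $q$, so $z_1$ is an integer. Hence the leftward map on channels is $\theta^{z_1-z_0}f_{R',R}\,\theta^{z_0}$, whose inverse is $\theta^{-z_0}f_{R,R'}\,\theta^{z_0-z_1}$.
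\end{proof}

To illustrate (c), for $p=5$ we may take $R=847$ and $R'=569$, so that $e=2276$. A rightward baton in channel $1$ has clock $278$. It makes one return in the first cavity and three in the second, and leaves with clock $2832=e+2\cdot278$. So it leaves in channel $2=\phi_5(1)$.

We now combine these layouts into a {\em router}, which can be set to move $32$ channels in any desired way, independently in the two directions. Call a list of $32$ integers {\em admissible} if its entries lie in $[-1000,1000]$ and are distinct modulo $85$.

\begin{prop}
\label{router}
There are a layout $U$ and a multiple $\kappa$ of $85$ with the following property. For any four admissible lists $(a_i)$, $(a'_i)$, $(b_i)$, $(b'_i)$, some setting of $U$ sends channel $a_i$ to $a'_i$ rightwards and channel $b_i$ to $b'_i+\kappa$ leftwards, for all $i$. Each such trip crosses every mirror on the way exactly once.
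\end{prop}
\begin{proof}
Let $\cG$ be the group of pairs generated by $(\theta,1)$, $(1,\theta)$, $(\phi_5,\phi_5)$, and $(\phi_{17},\phi_{17})$. All the permutations involved commute with $\theta^{85}$, so $\zeta=(1,\theta^{-85})$ is central in $\cG$. By Lemma~\ref{basic}, the generators and their inverses can be realized up to a power of $\zeta$. Hence so can every element of $\cG$. Let $\cN$ be the normal closure of $\Theta=(\theta,\theta)$ in $\cG$.

We first claim that any finite subset of $\cN$ can be realized by settings of one layout, up to one fixed power of $\zeta$. Given $w\in\cG$, concatenate layouts for $w^{-1}$ and $w$. By Lemma~\ref{basic}~(b), the result can realize $w\Theta^kw^{-1}$ for every $k$, including $k=0$, up to a power of $\zeta$ that is independent of $k$. Each $v\in\cN$ is a product of such conjugates. So there is a layout that can realize both $v$ and the identity, up to the same power of $\zeta$. Concatenating these layouts over all $v$ in the subset proves the claim.

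Next we find a large subgroup of $\cN$. We have $\phi_p(z+1)-\phi_p(z)=2$ unless $z\equiv-1\pmod p$, in which case the difference is $2-p$. So $\theta^{-2}\phi_p\theta\phi_p^{-1}$ subtracts $p$ from the integers in one class modulo $p$ and fixes all others. Inverting it and conjugating by a power of $\theta$, we obtain the permutation $\eta_p$ that adds $p$ to the multiples of $p$ and fixes all other integers. Carrying out this computation with $\Theta$ in place of $\theta$ shows that $(\eta_p,\eta_p)\in\cN$. Carrying it out with $(\theta,1)$ shows that $(\eta_p,1)\in\cG$.

Now use the commutator familiar from permutation puzzles. For $a$ not divisible by $17$, put
$$
\xi_a=\eta_5^a\,\eta_{17}\,\eta_5^{-a}\,\eta_{17}^{-1}.
$$
The supports of $\eta_5^a$ and $\eta_{17}$ meet only in $85\bbZ$. So $\xi_a$ is the cycle $0\mapsto5a\mapsto17\mapsto0$, repeated with period $85$. The pair $(\xi_a,1)$ is the commutator of $(\eta_5^a,1)\in\cG$ and $(\eta_{17},\eta_{17})\in\cN$, so it lies in $\cN$. By symmetry, so does $(1,\xi_a)$. Let $H$ be the group generated by the conjugates of $\xi_1$ and $\xi_{18}$ under powers of $\theta$. We have shown that $H\times H\subseteq\cN$.

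The group $H$ can send any admissible list to any other. Indeed, its image in the symmetric group on $\bbZ/85\bbZ$ is generated by $3$-cycles, and it is transitive because $\gcd(5,17)=1$. So this image is the alternating group, and we can send the residues of one list to those of the other. Furthermore, $\xi_{18}\xi_1^{-1}$ adds $85$ on the class of $5$, subtracts $85$ on the class of $17$, and fixes all other integers. Its conjugates in $H$ do the same for any ordered pair of distinct classes. Taking one class of the pair to be unused by the list, we can correct the entries one at a time.

For each choice of four lists, pick $f,g\in H$ with $f(a_i)=a'_i$ and $g(b'_i)=b_i$. There are finitely many choices, so the claim gives a layout $U$ and a multiple $\kappa$ of $85$ such that $U$ can realize each $(f,g\theta^{-\kappa})$.
\end{proof}

Routers have no memory, since a round trip adds $2$ to every phase. To store a bit, we make the number of crossings of a mirror depend on the channel. For $0\le\sigma\le15$ and $y\in\{0,1\}$, put
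$$
z(\sigma,y)=5\sigma-37y .
$$
These $32$ numbers form an admissible list. Let $Z$ be the layout consisting of a cavity of width $17$, a mirror of period $5$, a cavity of width $1267$, and the exit. We always take $e=66838$. We say that $Z$ {\em stores} the bit $u$ if its inner mirror has phase $4+4u$.

\begin{lem}
\label{memory}
Suppose that $Z$ stores $u$.
\begin{enumerate}
\item[(a)] A baton that enters rightwards in channel $z(\sigma,y)$ first leaves through the exit, in channel $z(\sigma,u)$. It crosses the inner mirror leftwards $10+2(y-u)$ times, after which $Z$ stores $y$.
\item[(b)] A baton that enters leftwards in channel $z(\sigma,y)-2$ first leaves through the entrance, in channel $z(\sigma,u)+484$. It crosses the inner mirror leftwards $11+2(y-u)$ times, after which the inner phase is $(4+4y)+2$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $R=17$, $R'=1267$, and
$$
C=5R+5R'+7=6427,\qquad E=C-R-R'=37q ,
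$$
so that $e=12C-2E$. Modulo $5$ we have $R\equiv R'\equiv2$, $e\equiv3$, and $2qz(\sigma,y)\equiv4y$. Once the baton has crossed the inner mirror, and for as long as both doors are closed, it repeats a {\em lap} made of five returns in each cavity and one crossing in each direction. A lap adds $C$ to the clock and $2$ to the inner phase. Modulo $q$, the number $C\equiv33$ is a unit and
$$
R\equiv30C,\qquad R'\equiv-29C,\qquad e\equiv12C,\qquad 148\equiv-25C .
$$
We will use the following observation.
\begin{enumerate}
\item[($*$)] If $1\le|d|\le4$, then neither $29d$ nor $30d$ is congruent modulo $139$ to an integer in $[-12,12]$.
\end{enumerate}

(a) Let $\tau=2qz(\sigma,y)$. The baton first crosses the inner mirror after $k$ returns, where $4y+2k\equiv4+4u\pmod5$. So $k=2+2(u-y)\in\{0,2,4\}$, and the entrance stays closed meanwhile. After $j$ laps and $i$ more returns, where $0\le i\le4$, the baton meets the exit with clock
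$$
\tau+kR+jC+iR'\equiv\bigl(k+j+29(k-i)\bigr)C\pmod q .
$$
For $0\le j\le12-k$, observation ($*$) shows that this is congruent to $e$ exactly when $j=12-k$ and $i=k$. During the $j$th lap, where $1\le j\le12$, the baton meets the entrance with the clocks
$$
\tau+kR+jC-iR\equiv\bigl(j+30(k-i)\bigr)C\pmod q\qquad(0\le i\le4),
$$
and none of these is $0$, again by ($*$). So the baton leaves through the exit with clock
$$
\tau+12C-kE=e+\tau-2E(u-y)=e+2qz(\sigma,u).
$$
It has made $12-k=10+2(y-u)$ leftward crossings, so the inner phase has become $4+4y$ modulo $5$.

\medskip

(b) Let $\tau=e+2q(z(\sigma,y)-2)$. The baton emerges from the exit with clock $\tau_1=\tau+141$, and this is the new phase of the exit. Since $\tau_1\equiv4y+3\pmod5$, the baton first crosses the inner mirror after $k=3+2(u-y)\in\{1,3,5\}$ returns. The exit stays closed meanwhile. After this crossing, $j$ laps, and $i$ more returns, where $1\le i\le5$, it meets the entrance with clock
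$$
\tau+148+kR'+jC+iR\equiv\bigl(k+j-13+30(i-k)\bigr)C\pmod q .
$$
For $0\le j\le13-k$, by ($*$) this vanishes exactly when $j=13-k$ and $i=k$. During the $j$th lap, where $1\le j\le12$, the baton meets the exit with the clocks
$$
\tau_1+kR'+jC-iR'\equiv\tau_1+\bigl(j-29(k-i)\bigr)C\pmod q\qquad(1\le i\le5),
$$
so the exit is closed. The baton therefore leaves through the entrance with clock
$$
\tau+148+13C-kE=2qz(\sigma,u)+(e-4q+148+13C-3E).
$$
The term in parentheses is $134552=2q\cdot484$. There were $14-k=11+2(y-u)$ leftward crossings, so the inner phase has become $6+4y$ modulo $5$.
\end{proof}


\section{Simulating programs}
\label{sp}

We can now define $\beta$. It is the composition of the array
$$
\text{cavity of width $51$},\quad\text{door},\quad U,\quad Z,\quad U,\quad\text{cavity of width $85$},
$$
which we call a {\em block}. Its parts lie in $\{2,10,34,278\}$. In $\beta^N$, the last cavity of one block merges with the first cavity of the next, giving a cavity of width $137$. Together with the following door, this is the layout of Lemma~\ref{basic}~(a) with $k=1$.

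A {\em sweep machine} has a {\em head} holding $\sigma\in\{0,1\}^4$ and a row of $\ell$ {\em cells}, each holding one bit. For each cell $i$ it has two permutations $f_i,b_i$ of $\{0,1\}^4\times\{0,1\}$, which act on the head and that cell. One {\em sweep} is the permutation
$$
\Pi=b_1b_2\cdots b_\ell\, f_\ell\cdots f_2f_1
$$
of the set of {\em states} $\{0,1\}^4\times\{0,1\}^\ell$. In order to control $\chi$ later, we allow some head values to lengthen a sweep.

\begin{prop}
\label{sweep}
For $N\ge5$ there are positive numbers $t_N=O(N)$, $\lambda_N$, and $\mu'_N$ with the following property. For any sweep machine with $N-4$ cells and any function $\omega:\{0,1\}^4\to\{0,1\}$, there is an injection $J$ from its states to $\cA(\beta^N)$ satisfying (a) and (b).
\begin{enumerate}
\item[(a)] If the state $X$ has head $\sigma$, then the orbit of $J(X)$ first comes back to the image of $J$ after $t_N+4K\omega(\sigma)$ steps, and it does so at $J(\Pi X)$.
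\item[(b)] If $X$ lies on a cycle of $\Pi$ of length $k$ and $\cO$ is the orbit of $J(X)$, then $\chi(\cO)=\lambda_N\cdot\#\cO-\mu'_Nk$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Z_1,\ldots,Z_N$ be the copies of $Z$. Identify $\{0,1\}^4$ with $\{0,\ldots,15\}$, and regard a baton in channel $z(\sigma,y)$ as carrying the five bits $(\sigma,y)$. Multiples of $K$ in the clock do not affect the route, so we will set them aside and add them up at the end.

By Proposition~\ref{router}, each router can apply one permutation of $\{0,1\}^5$ to the carried bits rightwards and another leftwards. It can also shift its incoming and outgoing channels by small constants. We choose the leftward shifts as follows. The second router of each block takes the channels $z(\sigma,y)$ to channels of the form $z(\sigma',y')-2$. The first router takes the channels $z(\sigma,y)+484$ to channels of the form $z(\sigma',y')-1$, except that in the first block we use $z(\sigma',y')-26$. By Lemmas~\ref{basic}~(a) and~\ref{memory}, the baton then passes through all the blocks in either direction, and each $Z_i$ exchanges its stored bit with the carried bit $y$.

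At the right end, the last door reopens after $q$ returns in the cavity of width $85$. This adds $K$ to the clock. At the left end, suppose that the baton carries five zeros. Then it begins to cross the first door with clock $-52q$. The door reopens after $q$ returns in the cavity of width $51$, when the clock is
$$
-52q+(q+2)+51q=2 .
$$

Now we choose the permutations. In block $i\le4$, both routers exchange $y$ with the $i$th bit of $\sigma$, in both directions. The net effect of this block is to exchange the $i$th bit of $\sigma$ with the bit in $Z_i$. In block $i+4$, the first router applies the identity, while the second applies $f_i$ rightwards and $b_i$ leftwards. Finally, the first router of block $5$ adds $85\omega(\sigma)$ to its outgoing channel rightwards. This adds $2K\omega(\sigma)$ to the clock and has no other effect.

Given a state $X$, store its head in $Z_1,\ldots,Z_4$ and its $i$th cell in $Z_{i+4}$. Let $\bu(X)$ be the resulting vector of phases, in which the first door has phase $0$, and put $J(X)=A(\bu(X))$. The baton starts in channel $0$, carrying five zeros. It picks up the head and leaves zeros behind. At $Z_{i+4}$ it picks up cell $i$ and deposits the updated cell $i-1$, or a zero if $i=1$. It then applies $f_i$. On the way back it applies $b_i$, deposits the final value of cell $i$ in $Z_{i+4}$, and retrieves the bit it left there. Last of all it deposits the head, so that it again carries five zeros.

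Consequently, when the baton next crosses the first door rightwards, the phases are $\bu(\Pi X)+2$. The baton has passed leftwards through $2N$ routers, so its clock is
$$
\tau=2+K+4Nq\kappa+2K\omega(\sigma)\equiv2\pmod K .
$$
Lemma~\ref{baton}~(a) and (c) now prove part (a), with $t_N=4+2K+8Nq\kappa$.

For (b), every mirror other than the inner mirror of some $Z_i$ is crossed leftwards once per sweep. If $Z_i$ stores $u$ before the sweep and $u'$ after it, then by Lemma~\ref{memory} its inner mirror is crossed leftwards $21+2(u'-u)$ times. Over a cycle of length $k$ these numbers add up to $21k$. Lemma~\ref{chi} completes the proof.
\end{proof}

It remains to run a program on a sweep machine. We let the data circulate past stationary gates, which are triggered by a moving marker in the manner of Feynman's cursor~\cite{Fey}. For a cycle $\cC$ of a permutation of $\{0,1\}^m$, let $w(\cC)$ be the number of $x\in\cC$ with $x_0=1$. The case $\epsilon=0$ of the next result is Theorem~\ref{main}.

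\begin{thm}
\label{weighted}
There are positive numbers $T_N=O(N^2)$, $\lambda_N$, and $\mu_N$ with the following property. Let $\pi$ be computed by a program with $m$ bits and $G$ gates, let $N\ge2m+8G+2$, and let $\epsilon\in\{0,1\}$. Then there is an injection $\iota_\epsilon:\{0,1\}^m\to\cA(\beta^N)$ such that the following hold.
\begin{enumerate}
\item[(a)] We have $\rho^{T_N+4K\epsilon x_0}\,\iota_\epsilon(x)=\iota_\epsilon(\pi x)$ for all $x$.
\item[(b)] Distinct cycles of $\pi$ are sent into distinct orbits. The orbit $\cO$ containing the image of $\cC$ has
$$
\#\cO=T_N\cdot\#\cC+4K\epsilon\, w(\cC),\qquad \chi(\cO)=\lambda_N\cdot\#\cO-\mu_N\cdot\#\cC .
$$
\item[(c)] Given the program, both $\iota_\epsilon$ and its inverse can be computed in time polynomial in $N$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $P=\lfloor N/2\rfloor-1$, so that $P\ge m+4G$. We use two rings of bits, $c_0,\ldots,c_{P-1}$ and $d_0,\ldots,d_{P-1}$. The head holds $c_0$, $d_0$, and two scratch bits. The other $2P-2\le N-4$ bits are cells, and any remaining cell is idle. For $1\le j\le G$, let the {\em window} $W_j$ consist of the cells $d_k$ with $4j+i_j\le k\le4j+i_j+2$. Since $i_{j+1}\ge i_j-1$, the windows are disjoint and occur in increasing order. Arrange the cells so that each ring appears in increasing order and $c_{4j}$ directly follows the last cell of $W_j$.

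On the way right, the machine exchanges each cell with $c_0$ or $d_0$, according to its ring. On their own, these exchanges rotate both rings, moving the bit in position $k$ to position $k+1$ modulo $P$. At the cells of $W_j$, the exchange is followed by one more operation. The first and second cells are exchanged with the first and second scratch bits. At the third cell, $\gamma_j$ is applied to the two scratch bits and this cell, provided that $c_0$ currently holds $1$. Note that the bit in $c_0$ at this moment is about to be moved to $c_{4j}$. On the way left, the machine repeats only the exchanges with the scratch bits. This restores the scratch bits and returns the output of each gate to its window. So one sweep rotates both rings and then applies $\gamma_j$ to $W_j$ for every $j$ with $c_{4j}=1$.

Encode $x$ by the state $X(x)$ with $c_0=1$, with $d_k=x_k$ for $k<m$, and with all other bits zero. After $t$ sweeps both rings have turned by $t$ positions. Hence $\gamma_j$ is applied exactly in sweep $4j$, and it acts on the data bits numbered $i_j,i_j+1,i_j+2$. Thus $\Pi^PX(x)=X(\pi x)$, and $c_0=0$ in all the intermediate states.

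Apply Proposition~\ref{sweep} with $\omega=\epsilon c_0d_0$, and put $\iota_\epsilon(x)=J(X(x))$. Parts (a) and (b) follow with $T_N=Pt_N$ and $\mu_N=P\mu'_N$. For (c), the settings of $U$ come from a fixed finite table, and each bit of $x$ is recorded by the position of one long particle.
\end{proof}


\section{Orbit sizes and complexity}
\label{osc}

We first apply Theorem~\ref{weighted} to counters.

\begin{proof}[Proof of Theorem~\ref{sizes}]
Let $0\le k_0,k_1<2^{h-1}$ with $k_0+k_1\ge1$. Put $a=2^{h-1}-k_0$ and $b=2^{h-1}+k_1$. Consider the map on $h$-bit integers that adds $1$ modulo $2^h$ and then transposes $a$ and $b$. It has the cycle $(a,a+1,\ldots,b-1)$. This cycle has length $k_0+k_1$, and $k_1$ of its elements have leading bit $1$.

The map can be computed by a program with $O(h)$ bits and $O(h)$ gates, using auxiliary bits that begin and end at zero. List the binary digits with the leading one first, and place a bounded number of auxiliary bits after each. The program has four stages. It adds $1$; it flips a flag if the number is $a$ or $b$; it flips the digits where $a$ and $b$ differ if the flag is set; and it repeats the second stage, which clears the flag. Each stage takes a bounded number of passes along the digits. In these passes the carries, the partial results of the equality tests, or copies of the flag are written into the auxiliary bits by NOT, controlled NOT, and Toffoli gates of bounded range, and they are erased on the way back.

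So there is a constant $\delta>0$ such that, for large $N$, Theorem~\ref{weighted} applies to all of these programs with $h=\lfloor\delta N\rfloor$. Recall that $n=\Theta(N)$.

\medskip

(a) Take $\epsilon=0$ and $k_1=0$. This gives an orbit of size $k_0T_N$ whenever $1\le k_0<2^{h-1}$.

\medskip

(b) By (a), the order of $\rho$ is divisible by $\mathrm{lcm}(1,2,\ldots,2^{h-1}-1)$. By Chebyshev's estimate, this number is $2^{\Omega(2^h)}$.

\medskip

(c) Take $\epsilon=1$. For each integer $j$ with $0\le j<2^{h-1}/(T_N+4K)$, let
$$
k_1=jT_N,\qquad k_0=2^{h-1}-1-j(T_N+4K).
$$
The cycle has length $2^{h-1}-1-4Kj$. So its orbit has size $T_N(2^{h-1}-1)$, independently of $j$. The cycle lengths are distinct and $\mu_N>0$, so the values of $\chi$ are distinct. Since $T_N=O(N^2)$, there are $2^{\Omega(N)}$ choices of $j$.
\end{proof}

For the hardness results we need two standard facts about reversible computation.

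The first is due to Lange, McKenzie, and Tapp~\cite{LMT}. Let $L$ be a language in $\PSPACE$. From an input word one can construct, in polynomial time, Boolean circuits for a permutation $\psi$ of some set $\{0,1\}^r$ and for $\psi^{-1}$, together with strings $v_0,v_1$. The word is in $L$ if and only if $v_0$ and $v_1$ lie on the same cycle of $\psi$. To recall the reason, take a polynomial-space machine for $L$ with a unique accepting configuration, and join each configuration to its successor. The component of the accepting configuration is a tree. After ordering the edges at each vertex cyclically, let $\psi$ send each directed edge to the next one in the walk around the graph. The directed edges of a tree form one cycle. We take $v_0$ and $v_1$ to be edges at the initial and accepting configurations, which we may assume are not isolated.

The second fact comes from~\cite{Ben,JMS}; see~\cite[Section 2]{Epp} for a proof in terms of circuits. Given Boolean circuits for a permutation $\psi$ and its inverse, one can construct in polynomial time a reversible circuit, with gates on at most three bits, that sends $(v,0,\ldots,0)$ to $(\psi(v),0,\ldots,0)$.

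\begin{proof}[Proof of Theorem~\ref{pspace}]
One can run through an orbit while storing two antichains and counters with $O(n)$ bits. So (a), (b), and (c) are in $\PSPACE$.

For hardness, let $\psi,v_0,v_1$ be as in the first fact. Define a permutation $\psi'$ of the triples $(b,v,k)\in\{0,1\}\times\{0,1\}^r\times\bbZ/2^{r+1}\bbZ$ by four invertible steps. Flip $b$ if $k\ne0$; add $1$ to $k$ if $v=v_1$; replace $v$ by $\psi(v)$ if $k=0$; and again flip $b$ if $k\ne0$. On the cycle through $(0,v_0,0)$, we have $b=1$ exactly when $k\ne0$.

If the word is not in $L$, then $v\ne v_1$ and $b=0$ throughout this cycle. If the word is in $L$, then $(0,v_1,0)$ is reached in fewer than $2^r$ steps, and $b=1$ for the next $2^{r+1}-1$ steps. In particular, $b=1$ after $2^r$ steps.

The second fact gives a program of polynomial size whose permutation $\pi$ agrees with $\psi'$ on triples padded with zeros. We take $b$ to be the bit $x_0$. Let $x$ and $x'$ be the padded versions of $(0,v_0,0)$ and $(0,v_1,0)$, and apply Theorem~\ref{weighted} with $N=2m+8G+2$.

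\medskip

(a) The antichains $\iota_0(x)$ and $\iota_0(x')$ are in the same orbit if and only if the word is in $L$.

\medskip

(b) Let $\cC$ be the cycle through $x$. The orbits of $\iota_0(x)$ and $\iota_1(x)$ differ in size by $4Kw(\cC)$. So their sizes agree if and only if the word is not in $L$. This suffices, since $\PSPACE$ is closed under complementation.

\medskip

(c) The average of $\chi$ on either of these two orbits $\cO$ is $\lambda_N-\mu_N\cdot\#\cC/\#\cO$. So the averages agree if and only if the sizes do.

\medskip

Finally, $\rho^{2^rT_N}\iota_0(x)=\iota_0(\pi^{2^r}x)$. From this antichain we can read off $b$, which tells us whether the word is in $L$.
\end{proof}

Rowmotion on ideals is conjugate to $\rho$, and it is a product of all the toggles in a suitable order~\cite{CF}. Two toggles commute unless their elements form a cover. Since the Hasse diagram of a fence is a path, the usual proof that the Coxeter elements of a tree are conjugate shows that the product in any other order is conjugate to rowmotion, by a word that can be found in polynomial time. So our statements about orbit membership, orbit sizes, and order hold for all of these products, including promotion~\cite{SW}.


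\section{Open problems}
\label{op}

We made no attempt to minimize the length of $\beta$ or the size of its parts. The construction needs several different parts, so it does not address the conjecture of~\cite{EPRS} about constant compositions. Zigzags are well understood by~\cite{JR}, and the segments of our fences have at most $279$ elements. It would be interesting to locate the boundary between these two behaviors.

\begin{question}
Is the orbit problem $\PSPACE$-complete for compositions with only two distinct parts? Is it $\PSPACE$-complete when all parts are $1$ or $2$?
\end{question}

The formulas of~\cite{EPRS} concern a fixed number of segments of arbitrary lengths, whereas we use many segments of bounded length. Our theorems leave room for formulas in the former setting.

\begin{question}
Fix $s$ and write $\al_1,\ldots,\al_s$ in binary. Can the size of the orbit of a given antichain of $\uF(\al)$ be computed in polynomial time?
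\end{question}

Our last question concerns all the orbits of a fence at once. Both properties in it can be tested in polynomial space. We have no matching lower bound, because our method only controls orbits with a single baton.

\begin{question}
What is the complexity of deciding whether $\chi$ is homomesic, or homometric, on a given fence?
\end{question}


\end{document}
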